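\documentclass[a4paper,12pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{quest}[theo]{Question}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Disc}{Disc}

\title{\sc Cusps of Complex Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\kappa(d)$ be the maximal number of ordinary cusps on a complex plane curve of degree $d$. For every $d=72\cdot 3^j$, we construct an irreducible curve of degree $d$ whose singularities are exactly $\frac{1033}{3456}d^2-\frac{d}{2}-\frac32$ ordinary cusps. Hence $\limsup \kappa(d)/d^2\geq 1033/3456>0.2989$. This improves the bound $2567/8640\approx 0.2971$ of Calabri, Paccagnan and Stagnaro. The construction starts from a pull-back of the projective dual of the twisted cubic.
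\end{abstract}

\section{Introduction}

\subsection{Plane Curves with Many Cusps}

We work over the complex numbers. A \emph{cusp} always means an ordinary cusp, that is, a singularity analytically equivalent to $y^2=x^3$. Let $\kappa(d)$ be the largest number of cusps on a reduced plane curve of degree $d$ having only nodes and cusps. The determination of $\kappa(d)$ is a classical problem (see \cite[Chapter VIII]{zariski} and the survey \cite{gs}). Even the constant
$$\kappa_\infty=\limsup_{d\to\infty}\frac{\kappa(d)}{d^2}$$
is unknown. Curves of degree $d$ depend on $d(d+3)/2$ parameters and a cusp imposes two conditions, which suggests the value $1/4$. Larger values are obtained from branched coverings, whose effect can be seen in the following classical example.

\begin{exem}\label{sextic}
Let $C\subset\PP^2$ be a smooth conic tangent to the three coordinate lines. Pull it back by $(x_0:x_1:x_2)\mapsto(x_0^3:x_1^3:x_2^3)$. Near a point of contact, $C$ has an equation $y^2=x$, which becomes $y^2=x^3$. Each point of contact has three preimages, so the pull-back is a sextic with nine cusps.
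\end{exem}

By iterating coverings, Hirano \cite{hirano} proved that $\kappa_\infty\geq 9/32$. Kulikov \cite{kulikov} raised the bound to $283/960$, and Calabri, Paccagnan and Stagnaro \cite{cps} raised it to $2567/8640$. This is the best lower bound I know of. Together with Langer's upper bound \cite{langer}, it gives:
$$0.29710\ldots=\frac{2567}{8640}\ \leq\ \kappa_\infty\ \leq\ \frac{125+\sqrt{73}}{432}=0.30912\ldots$$
These results are quoted for comparison only, and our proofs do not use them. Our main result is the following.

\begin{theo}\label{main}
Let $j\geq 0$ and $d=72\cdot 3^j$. There is an irreducible plane curve of degree $d$ with exactly
$$\frac{1033}{3456}\,d^2-\frac d2-\frac32$$
cusps and no other singular point.
\end{theo}

The first of these curves has degree $72$ and $1512$ cusps. The third has degree $648$ and $125184$ cusps, and its ratio $125184/648^2=0.2981\ldots$ already exceeds $2567/8640$.

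\begin{cor}\label{asymptotic}
We have $\kappa_\infty\geq \dfrac{1033}{3456}=0.29890\ldots$
\end{cor}

This does not determine $\kappa_\infty$. It removes about one seventh of the interval displayed above.

\subsection{Multitangent Sections and Duals}

The construction takes place on a quadric cone. For $e\geq1$, let $V_e$ be the total space of $\mathcal{O}_{\PP^1}(e)$. It has homogeneous coordinates $(x_0,x_1,z)$ of weights $(1,1,e)$, with $(x_0,x_1)\neq(0,0)$. A \emph{fiber} is a fiber of $V_e\to\PP^1$. A \emph{section} is a curve $z=\sigma(x_0,x_1)$, where $\sigma$ is a form of degree $e$. A \emph{curve of degree $k$} in $V_e$ is defined by an equation
$$F=z^k+a_1(x_0,x_1)z^{k-1}+\dots+a_k(x_0,x_1)=0,\qquad \deg a_l=le.$$
Such a curve is compact. In the chart $x_0=1$, we write $s=x_1$.

\begin{defi}
A curve $C\subset V_e$ of even degree $k$, together with three distinct \textbf{marked fibers}, is \textbf{admissible} if:

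i) every singular point of $C$ is a cusp,

ii) each marked fiber meets $C$ at $k/2$ smooth points of $C$, with intersection multiplicity $2$ at each of them.
\end{defi}

\begin{defi}
Let $C$ be admissible. A section is \textbf{good} if it meets $C$ only at smooth points lying outside the marked fibers, and only with intersection multiplicity $1$ or $2$. A good section is \textbf{$t$-tangent} if the multiplicity is $2$ at exactly $t$ points.
\end{defi}

As in example \ref{sextic}, every point of contact can be turned into cusps. This use of iterated coverings is the method of \cite{hirano,kulikov,cps}. The difficulty is to find sections with many points of contact.

The surface $V_2$ is a quadric cone in $\PP^3$ with its vertex removed, and its sections are cut out by planes. A $t$-tangent section of $C\subset V_2$ is thus a point where $t$ branches of the dual surface $C^*\subset{\PP^3}^*$ meet, and one expects $t\leq3$. The new ingredient of this paper is an admissible curve of degree $4$ which has a $4$-tangent section, and whose first covering has a $6$-tangent section. It leads to the following statement.

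\begin{prop}\label{start}
There is an admissible curve of degree $36$ in $V_2$ with $756$ cusps.
\end{prop}

Section 2 proves this proposition and deduces theorem \ref{main} from it. Section 3 treats arbitrary degrees and states two questions. One explicit computation is carried out in the appendix.

\section{Proof of the Main Theorem}

Throughout, $\omega$ is a primitive cube root of unity and $i^2=-1$. The proof has three parts.

\begin{itemize}
\item We describe a covering $V_2\to V_2$ of degree $9$. It transforms an admissible curve, equipped with a good section, into an admissible curve of three times the degree.
\item We pull back the dual of the twisted cubic to $V_2$. The singularities and tangent lines of the resulting curve are read from the multiple roots of a binary cubic. Two coverings then give proposition \ref{start}.
\item We show that every admissible curve in $V_2$ has a $2$-tangent section, so that the coverings can be repeated indefinitely. A double covering brings the resulting curves to the plane.
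\end{itemize}

\subsection{Coverings of the Quadric Cone}

\begin{prop}\label{step}
Let $C=\{F=0\}\subset V_2$ be an admissible curve of degree $k$ with $\kappa$ cusps. Choose coordinates in which the marked fibers are $x_0=0$, $x_1=0$ and $x_0=x_1$. Let $\sigma$ be a good $t$-tangent section. Let $C'\subset V_2$ be the curve defined, in coordinates $(y_0,y_1,w)$, by:
$$F\bigl(y_0^3,\ y_1^3,\ w^3+\sigma(y_0^3,y_1^3)\bigr)=0,$$
and mark the three fibers $y_0^3=y_1^3$.

i) The curve $C'$ is admissible, has degree $3k$, and has $9\kappa+3k+3t$ cusps.

ii) Assume that $\tau=\sigma+\nu^3x_1^2$ is a good $t'$-tangent section of $C$, for some $\nu\neq0$. Then $w=\nu y_1^2$ is a good $3t'$-tangent section of $C'$.
\end{prop}

\begin{proof}
Put $\tilde\sigma=\sigma(y_0^3,y_1^3)$ and consider the maps:
$$\begin{array}{ll}
\alpha:V_6\to V_2, & (y_0,y_1,z)\mapsto(y_0^3,y_1^3,z),\\[2pt]
\beta:V_2\to V_6, & (y_0,y_1,w)\mapsto(y_0,y_1,w^3+\tilde\sigma).
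\end{array}$$
Let $\tilde C=\alpha^{-1}(C)$, so that $C'=\beta^{-1}(\tilde C)$.

In each of the two standard charts, $\alpha$ has the form $(s,z)\mapsto(s^3,z)$. It is therefore \'etale of degree $3$ away from the fibers $x_0x_1=0$. These two fibers contain no cusp, so the cusps of $C$ give $3\kappa$ cusps of $\tilde C$. The two fibers contain $k$ points of $C$ in all. Near such a point $(0,z_0)$, the curve $C$ has an equation $s=(z-z_0)^2u(z)$ with $u(z_0)\neq0$. The point has a single preimage, near which $\tilde C$ has the equation $s^3=(z-z_0)^2u(z)$. This is a cusp.

Thus $\tilde C$ has $3\kappa+k$ cusps and no other singular point. The three fibers $y_0^3=y_1^3$ lie over the marked fiber $x_0=x_1$, along which $\alpha$ is \'etale. Hence $\tilde C$ is admissible for these fibers. A good section of $C$ meets $C$ only outside the marked fibers. Its pull-back is therefore a good section of $\tilde C$, with three times as many points of contact. In particular, $\tilde\sigma$ is good and $3t$-tangent.

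The map $\beta$ is \'etale of degree $3$ away from $\tilde\sigma$. The cusps of $\tilde C$, and its points on the marked fibers, do not lie on $\tilde\sigma$. So we obtain $9\kappa+3k$ cusps on $C'$, and each marked fiber meets $C'$ at $3k/2$ smooth points with multiplicity $2$.

It remains to examine the preimage of a point of $\tilde C\cap\tilde\sigma$. Take local coordinates $(r,\zeta)$ at this point, where $r$ is a coordinate on the base and $\zeta=z-\tilde\sigma$. Then $\beta$ is given by $\zeta=w^3$. If the intersection is transverse, $\tilde C$ has an equation $r=\psi(\zeta)$, and its preimage $r=\psi(w^3)$ is smooth. If the multiplicity is $2$, then $\tilde C$ has an equation $\zeta=r^2u(r)$ with $u(0)\neq0$, and its preimage $w^3=r^2u(r)$ is a cusp. This gives $3t$ more cusps and proves i).

For ii), the pull-back $\tilde\tau=\tilde\sigma+\nu^3y_1^6$ is a good $3t'$-tangent section of $\tilde C$. The map $\beta$ sends the section $w=\nu y_1^2$ isomorphically onto $\tilde\tau$. The sections $\sigma$ and $\tau$ meet only on the marked fiber $x_1=0$, hence at no point of $C$. So $\beta$ is \'etale over every point of $\tilde\tau\cap\tilde C$, and ii) follows.
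\end{proof}

\subsection{The Dual of the Twisted Cubic}

The projective dual of the twisted cubic is the surface of binary cubics with a multiple root. Its equation is:
\begin{equation}\label{disc}
\Disc(aT^3+bT^2+cT+h)=b^2c^2-4ac^3-4b^3h-27a^2h^2+18abch.
\end{equation}
Roots are taken in $\PP^1$, so that $T=\infty$ is a root when $a=0$. The following local description is classical.

\begin{lem}\label{local}
Let $g_p$ be a holomorphic family of nonzero binary cubics, where $p$ runs over a smooth surface. Put $\Delta(p)=\Disc(g_p)$. Let $T_0$ be a multiple root of $g_{p_0}$, and use an affine coordinate in which $T_0$ is finite.

i) If $T_0$ has multiplicity $2$, the differential of $\Delta$ at $p_0$ is a nonzero multiple of the differential of $p\mapsto g_p(T_0)$.

ii) If $T_0$ has multiplicity $3$, and if $g_p(T_0)$ and $\partial_Tg_p(T_0)$ are local coordinates at $p_0$, then the curve $\Delta=0$ has a cusp at $p_0$.
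\end{lem}

\begin{proof}
We may assume that $T_0=0$. In case i), we have $c=h=0$ and $b\neq0$ at $p_0$, so (\ref{disc}) gives $\mathrm{d}\Delta=-4b^3\,\mathrm{d}h$ there. In case ii), we have $b=c=h=0$ and $a\neq0$ at $p_0$. Give the coordinates $c$ and $h$ the weights $2$ and $3$. Then $b$ has weight at least $2$, and $\Delta$ equals $-4a(p_0)c^3-27a(p_0)^2h^2$ up to terms of weight greater than $6$. This defines a cusp.
\end{proof}

Let $\gamma\in\CC$ with $\gamma\neq0$ and $\gamma^3\neq1$. To a point $(x_0,x_1,z)$ we attach the cubic:
\begin{equation}\label{family}
g(T)=(x_0^2T^2+x_0x_1T+x_1^2)(T-\gamma)-z(T^3-1).
\end{equation}
It never vanishes identically: evaluating at $T=\gamma$ would give $z=0$, and then $x_0=x_1=0$. All its coefficients have weight $2$, and the coefficient of $z^4$ in $\Disc(g)$ is $-27$. Hence the equation $\Disc(g)=0$ defines a curve $C_\gamma\subset V_2$ of degree $4$. We put:
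$$\theta(s)=s^4+2\gamma s^3-2s-\gamma.$$

\begin{prop}\label{quartic}
The curve $C_\gamma$, with the three marked fibers $s^3=1$, is admissible. It has $6$ cusps, all lying over the zeros of $(s-\gamma)\theta(s)$. The section $z=0$ is good and $4$-tangent.
\end{prop}

\begin{proof}
\emph{Double roots.} Consider a point where $g$ has a root $T_0$ of multiplicity exactly $2$. If $T_0$ is not a root of the binary cubic $T^3-1$, then $\partial_zg$ does not vanish at $T_0$. Suppose that $T_0^3=1$. Since $T_0\neq\gamma$, the quadratic factor in (\ref{family}) vanishes at $T_0$. So $x_0\neq0$ and $s\in\{\omega T_0,\omega^2T_0\}$, and therefore:
$$\partial_sg(T_0)=(T_0+2s)(T_0-\gamma)\neq0.$$
In both cases, $C_\gamma$ is smooth at the point by lemma \ref{local}.

\medskip

\emph{Triple roots.} On the fiber $(x_0,x_1)=(0,1)$, we have $g=-zT^3+T+z-\gamma$. This is never a cube, because the coefficient of $T^2$ is zero and that of $T$ is not. In the chart $x_0=1$, we have:
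$$g=(1-z)T^3+(s-\gamma)T^2+s(s-\gamma)T+(z-\gamma s^2).$$

If $s=\gamma$, then $g$ is a cube exactly when $z=1$ or $z=\gamma^3$. For $z=1$, the triple root is $\infty$, and the first two coefficients $1-z$ and $s-\gamma$ are local coordinates. For $z=\gamma^3$, the triple root is $0$, and the last two coefficients are local coordinates because $\gamma\neq0$. By lemma \ref{local}, these two points are cusps.

Suppose that $s\neq\gamma$ and $g=(uT+v)^3$. The two middle coefficients give $uv\neq0$, $v=su$ and $u^3=(s-\gamma)/(3s)$. So $g$ is a cube if and only if $s\neq0$ and:
$$1-z=\frac{s-\gamma}{3s},\qquad z-\gamma s^2=\frac{s^2(s-\gamma)}{3}.$$
The triple root is then $-s$. The first equation determines $z$, and the sum of the two equations is equivalent to $\theta(s)=0$. Note that $\theta(0)=-\gamma$ and $\theta(\gamma)=3\gamma(\gamma^3-1)$ are nonzero.

The four roots of $\theta$ are simple. Indeed, eliminating $\gamma$ between $\theta=0$ and $\theta'=4s^3+6\gamma s^2-2=0$ gives $(s^3+1)^2=0$. Then $\theta'=0$ gives $\gamma=s^{-2}$, so that $\gamma^3=1$, which is excluded. Finally, at $T=-s$ we have:
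$$\partial_sg\;\partial_z\partial_Tg-\partial_zg\;\partial_s\partial_Tg=3s^3(s+\gamma)+\gamma(1+s^3)=s\theta'(s)-\theta(s).$$
This is nonzero at the roots of $\theta$. By lemma \ref{local}, we get four more cusps. Thus $C_\gamma$ has six cusps and no other singular point.

\medskip

\emph{Marked fibers.} If $s^3=1$, then $T^3-1=(T-s)(T^2+sT+s^2)$, so that:
$$g=(T-\omega s)(T-\omega^2s)\bigl(T-\gamma-z(T-s)\bigr).$$
This cubic is not a cube, so $C_\gamma$ is smooth at its points on the fiber. Moreover:
$$\Disc(g)=-3s^2\prod_{\rho\in\{\omega s,\,\omega^2s\}}\bigl(\rho-\gamma-z(\rho-s)\bigr)^2.$$
The two values $(\rho-\gamma)/(\rho-s)$ are distinct because $\gamma\neq s$. So the fiber meets $C_\gamma$ at two points, each with multiplicity $2$.

\medskip

\emph{The section $z=0$.} On this section, we have:
$$\Disc(g)=-3x_0^2x_1^2\,(\gamma^2x_0^2+\gamma x_0x_1+x_1^2)^2.$$
There are four double zeros, namely $s=0,\infty,\omega\gamma,\omega^2\gamma$, and none of them satisfies $s^3=1$. At the first two, $g$ has the double root $0$ or $\infty$ and the simple root $\gamma$. At the last two, the quadratic factor of $g$ has distinct roots. So $g$ is not a cube, and these four points are smooth points of $C_\gamma$.
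\end{proof}

\begin{rem}
The choice of (\ref{family}) was guided by the Euclidean case of the theory of hypergeometric monodromy groups \cite{dm}, for four points of weight $1/6$ and one point of weight $1/3$. That theory is not used in the proofs.
\end{rem}

The parameter $\gamma$ is still free. We use it to obtain a second section, of the form required in proposition \ref{step} ii).

\begin{prop}\label{bitangent}
Let
$$\gamma=\frac{1+2i}{1-2i},\qquad\lambda=\frac{3}{4(1-2i)}.$$
Then $z=\lambda(x_1-x_0)^2$ is a good $2$-tangent section of $C_\gamma$.
\end{prop}

Here $\gamma^3\neq1$, because $\gamma\neq1$ and $\omega\notin\mathbb{Q}(i)$. The proposition is proved in the appendix.

\begin{proof}[Proof of proposition \ref{start}]
Take $\gamma$ and $\lambda$ as above, and let $\sigma=0$ and $\tau=\lambda(x_1-x_0)^2$. The linear form $x_1-x_0$ defines a marked fiber of $C_\gamma$. After a linear change of $(x_0,x_1)$, the marked fibers are $x_0=0$, $x_1=0$ and $x_0=x_1$, and $\tau$ is a nonzero multiple of $x_1^2$.

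We apply proposition \ref{step} with $k=4$, $\kappa=6$, $t=4$ and $t'=2$. It gives an admissible curve of degree $12$ with
$$9\cdot6+3\cdot4+3\cdot4=78$$
cusps, together with a good $6$-tangent section. We normalize the marked fibers again and apply proposition \ref{step} to this curve and this section. The result is an admissible curve of degree $36$ with
$$9\cdot78+3\cdot12+3\cdot6=756$$
cusps.
\end{proof}

\subsection{Bitangent Sections near the Vertex}

The union of two marked fibers is cut out by a plane through the vertex of the cone. This plane is tangent to an admissible curve of degree $k$ at $k$ points. We move it off the vertex while keeping two of these contacts.

\begin{lem}\label{steep}
Every admissible curve $C\subset V_2$ has a good $2$-tangent section.
\end{lem}

\begin{proof}
Let the marked fibers be $x_0=0$, $x_1=0$ and $x_0=x_1$. For $(\varepsilon,u,v)\in\CC^3$ close to $0$, consider:
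$$H=x_0x_1+ux_0^2+vx_1^2-\varepsilon z.$$
If $\varepsilon\neq0$, the equation $H=0$ defines a section. For $\varepsilon=u=v=0$, the zeros of $H$ on $C$ are double. They are the smooth points $P_l=(1,0,z_l)$ and $P'_l=(0,1,z'_l)$, for $1\leq l\leq k/2$. Choose small disjoint discs in $C$ around these points, avoiding the cusps and the third marked fiber. Since $C$ is compact, for small parameters all the zeros of $H$ on $C$ lie in these discs. There are two in each disc, counted with multiplicity.

Near $P_l$, the function $y=z-z_l$ is a coordinate on $C$. We have $s=\phi_l(y)$, where $\phi_l$ vanishes to order exactly $2$ at $0$. The restriction of $H$ to the disc is:
$$H_l(y)=\phi_l(y)+u+v\phi_l(y)^2-\varepsilon(z_l+y).$$
It has a unique critical point near $0$, depending holomorphically on the parameters. The two zeros of $H_l$ coincide if and only if the critical value $\delta_l$ vanishes. Define $\delta'_l$ in the same way at $P'_l$. Up to terms of order at least $2$ in $(\varepsilon,u,v)$, we have:
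$$\delta_l=u-\varepsilon z_l,\qquad\delta'_l=v-\varepsilon z'_l.$$
By the implicit function theorem, the equations $\delta_1=\delta'_1=0$ have a solution
$$u=\varepsilon z_1+O(\varepsilon^2),\qquad v=\varepsilon z'_1+O(\varepsilon^2).$$
For this solution and $l\neq1$, we get $\delta_l=\varepsilon(z_1-z_l)+O(\varepsilon^2)$, and similarly for $\delta'_l$. These are nonzero for small $\varepsilon\neq0$. So the section $H=0$ meets $C$ at smooth points only, with multiplicity $2$ at exactly two of them and transversally at the others.

It remains to check that no intersection point lies on the fibers $x_0x_1=0$. The section meets $x_1=0$ at $z=u/\varepsilon=z_1+O(\varepsilon)$. If this point were on $C$, it would be $P_1$. Then $y=0$ would be the double zero of $H_1$, which contradicts $H_1'(0)=-\varepsilon\neq0$. The same argument applies to $x_0=0$.
\end{proof}

\begin{lem}\label{plane}
Let $C=\{F=0\}\subset V_2$ be an admissible curve of degree $k$ with $\kappa$ cusps. There is an irreducible plane curve of degree $2k$ with $2\kappa$ cusps and no other singular point.
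\end{lem}

\begin{proof}
By Bertini's theorem, a general section $\sigma$ avoids the cusps and is transverse to $C$. Let $D\subset\PP^2$ be the curve
$$F\bigl(x_0,\,x_1,\,x_2^2+\sigma(x_0,x_1)\bigr)=0.$$
It has degree $2k$ and does not contain $(0:0:1)$. It is the preimage of $C$ under the double covering $\PP^2\setminus\{(0:0:1)\}=V_1\to V_2$ branched along $\sigma$. By transversality, $D$ is smooth over $C\cap\sigma$. Hence its singular points are $2\kappa$ cusps. Two distinct components of $D$ would meet at a point with at least two branches, so $D$ is irreducible.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $C_0$ be the curve of proposition \ref{start}. We define admissible curves $C_j\subset V_2$ by induction. Given $C_j$, we choose a good $2$-tangent section by lemma \ref{steep}, and we let $C_{j+1}$ be the curve given by proposition \ref{step}. The degree $k_j$ and the number of cusps $\kappa_j$ of $C_j$ satisfy:
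$$k_{j+1}=3k_j,\qquad\kappa_{j+1}=9\kappa_j+3k_j+6.$$
Consequently:
\begin{equation}\label{recursion}
\kappa_{j+1}+\frac{k_{j+1}}2+\frac34=9\left(\kappa_j+\frac{k_j}2+\frac34\right).
\end{equation}
Since $k_0=36$ and $\kappa_0=756$, we find:
$$k_j=36\cdot3^j,\qquad\kappa_j=\frac{3099}{4}\,9^j-\frac{k_j}2-\frac34.$$
Lemma \ref{plane} gives an irreducible plane curve of degree $d=2k_j=72\cdot3^j$ whose singular points are $2\kappa_j$ cusps. As $9^j=d^2/5184$, we have:
$$2\kappa_j=\frac{1033}{3456}\,d^2-\frac d2-\frac32.\eqno\qedhere$$
\end{proof}

\section{Corollaries and Open Questions}

\subsection{Curves of Arbitrary Degree}

The degrees in theorem \ref{main} are sparse. If reducible curves are allowed, as in our definition of $\kappa(d)$, a standard argument gives the same constant in all degrees.

\begin{cor}
We have $\displaystyle\liminf_{d\to\infty}\frac{\kappa(d)}{d^2}\geq\frac{1033}{3456}$.
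\end{cor}

\begin{proof}
Let $D$ be one of the curves of theorem \ref{main}, with degree $n$ and $\kappa$ cusps. Choose coordinates such that $D$ is transverse to the coordinate lines and avoids their intersection points. For $d\geq n$, write $d=mn+r$ with $0\leq r<n$. The preimage of $D$ under $(x_0:x_1:x_2)\mapsto(x_0^m:x_1^m:x_2^m)$ has degree $mn$, and its singular points are $m^2\kappa$ cusps. Adding $r$ general lines creates only nodes. So $\kappa(d)\geq m^2\kappa$, and the lower limit is at least $\kappa/n^2$. We conclude by letting $n$ tend to infinity.
\end{proof}

\subsection{Curves with Unexpected Multitangent Sections}

The recursion (\ref{recursion}) applies to any initial curve. It reduces the search for lower bounds to the construction of a single curve on the cone.

\begin{cor}\label{criterion}
If $V_2$ contains an admissible curve of degree $k$ with $\kappa$ cusps, then:
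$$\kappa_\infty\geq\frac{4\kappa+2k+3}{8k^2}.$$
\end{cor}

\begin{proof}
Start the induction in the proof of theorem \ref{main} from this curve. By (\ref{recursion}) and lemma \ref{plane}, we obtain plane curves of degree $d=2k\cdot3^j$ with $\frac12(4\kappa+2k+3)9^j-\frac d2-\frac32$ cusps.
\end{proof}

Sections of $V_2$ depend on three parameters, and lemma \ref{steep} uses only two of them.

\begin{quest}
Can the curves $C_j$ be constructed with a good $3$-tangent section at every step?
\end{quest}

A positive answer would replace $3/4$ by $9/8$ in (\ref{recursion}), and would give the bound $689/2304=0.29904\ldots$ I have not proved that such sections exist. A larger gain by this method would require a better initial curve, or further sections with more than three points of contact.

\begin{quest}
Is $\kappa_\infty\geq3/10$?
\end{quest}

By corollary \ref{criterion}, an admissible curve of degree $36$ with $759$ cusps would be enough.

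\appendix

\section{The Bitangent Section of $C_\gamma$}

We prove proposition \ref{bitangent}. Let $\gamma=(1+2i)/(1-2i)$ and $\lambda=3/(4(1-2i))$. Substituting $x_0=1$, $x_1=s$ and $z=\lambda(s-1)^2$ in (\ref{family}), we obtain:
$$4(1-2i)\,g=AT^3+BT^2+sBT+D,$$
where:
\begin{align*}
A&=-3s^2+6s+1-8i,\\
B&=4\bigl((1-2i)s-(1+2i)\bigr),\\
D&=-(1+8i)s^2-6s+3.
\end{align*}
By (\ref{disc}), the intersection of the section with $C_\gamma$ is given, with multiplicities, by the polynomial:
$$\Delta(s)=s^2B^4-4B^3(s^3A+D)+18sB^2AD-27(AD)^2.$$
Expanding, we find:
\begin{align*}
\tfrac13\Delta(s)={}&(2287-784i)s^8-(11240+4000i)s^7+(11108+30752i)s^6\\
&+(32680-48416i)s^5-69926\,s^4+(32680+48416i)s^3\\
&+(11108-30752i)s^2-(11240-4000i)s+(2287+784i).
\end{align*}
This polynomial factors as $\frac13\Delta=N^2Q$, with:
\begin{align*}
N={}&(4+i)s^2-6is-(4-i),\\
Q={}&(97-104i)s^4-(332-304i)s^3+486s^2\\
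&-(332+304i)s+(97+104i).
\end{align*}
To check the product, note that:
$$N^2=(15+8i)s^4+(12-48i)s^3-70s^2+(12+48i)s+(15-8i).$$
A section meets $C_\gamma$ in $8$ points counted with multiplicity, and $\Delta$ has degree $8$. So there is no intersection over $s=\infty$. We need three facts about $N$ and $Q$.

\medskip

\emph{1) The polynomial $N$ has two simple roots, and neither is a root of $Q$, of $s^3-1$ or of $(s-\gamma)\theta(s)$.}

The discriminant of $N$ is $32$, which is not a square in $\mathbb{Q}(i)$. Hence $N$ is irreducible over $\mathbb{Q}(i)$. Its leading coefficient $4+i$ is a Gaussian prime of norm $17$ which does not divide $6i$, so $N$ is primitive in $\mathbb{Z}[i][s]$. If a nonzero polynomial $P\in\mathbb{Z}[i][s]$ has a root in common with $N$, then $N$ divides $P$ in $\mathbb{Z}[i][s]$ by Gauss's lemma. The norm of the leading coefficient of $P$ is then divisible by $17$. Now the polynomials
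$$Q,\qquad s^3-1,\qquad(1-2i)^2(s-\gamma)\theta(s)$$
belong to $\mathbb{Z}[i][s]$. Their leading coefficients have norms $20225=25\cdot809$, $1$ and $25$, none of which is divisible by $17$.

\medskip

\emph{2) The roots of $Q$ are simple.}

Write $Q=\sum q_ls^l$. Its discriminant is $(4I^3-J^2)/27$, where:
\begin{align*}
I&=12q_0q_4-3q_1q_3+q_2^2,\\
J&=72q_0q_2q_4+9q_1q_2q_3-27q_0q_3^2-27q_1^2q_4-2q_2^3.
\end{align*}
Since $q_{4-l}=\overline{q_l}$, the number $J$ is real. Moreover:
$$I=12\cdot20225-3\cdot202640+486^2=-129024<0.$$
So the discriminant is negative, and in particular nonzero.

\medskip

\emph{3) No root of $Q$ satisfies $s^3=1$.}

We have $Q(1)=16$. The polynomial $s^2+s+1$ is irreducible over $\mathbb{Q}(i)$, and the remainder of $Q$ on division by it is $-(721+408i)s-(721-408i)$, which is nonzero.

\medskip

By 1) and 2), the section meets $C_\gamma$ with multiplicity $2$ over the two roots of $N$, and with multiplicity $1$ over the four roots of $Q$. The last four points are smooth points of $C_\gamma$, since the multiplicity is $1$. The first two are smooth by 1) and proposition \ref{quartic}. By 1) and 3), none of the six points lies on a marked fiber. The section is therefore good and $2$-tangent. \qed

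\end{document}
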